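\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title[Minimax rates for the inverse Robin problem]{Minimax rates for the Bayesian approach to the inverse Robin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimax rates for recovering a Robin coefficient on a hidden boundary arc from $N$ noisy boundary values of one harmonic function, and show that posterior means of rescaled Gaussian priors attain them. For the squared exponential prior the rate is almost parametric, namely $N^{-1/2}\exp((\gamma+o(1))\sqrt{\log N/r})$, where $r$ is the parameter of the prior. For coefficients analytic in a given ellipse it is $N^{-\sigma/2+o(1)}$ with $\sigma<1$. The constants $\gamma$ and $\sigma$ are identified through an equilibrium problem of potential theory. For coefficients in $H^\alpha$, $\alpha>1/2$, the rate is $(\log N)^{-(\alpha-1/2)}$. All rates hold in supremum norm on the whole hidden arc and for every nonzero current.
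\end{abstract}

\maketitle

\section{Introduction}
In an inverse Robin problem one seeks the coefficient $\beta$ in a condition $\partial_\nu u+\beta u=0$ on a hidden part of the boundary, given Cauchy data of $u$ on another part. Such problems model corrosion and the basal drag of ice sheets. This paper asks how accurately $\beta$ can be estimated from noisy data, and whether Bayesian methods achieve that accuracy.

The closest earlier work is by Rasmussen, Seizilles, Girolami and Kazlauskaite \cite{RSGK}, who treat the planar Laplace equation in the framework of \cite{GGV,MNP,Nickl}. Their Theorem 3.1 gives two rates for the posterior mean. With a Mat\'ern prior and a coefficient in $H^\alpha$, $\alpha>3/2$, the rate is $(\log N)^{-\sigma}$. With a squared exponential prior and a coefficient in its reproducing kernel Hilbert space, it is $(N^{-1/2}\log N)^\sigma$. In both cases $\sigma\in(0,1)$ is unspecified, the error is measured away from the ends of the hidden arc, and the current is assumed nonnegative. No lower bounds are given, and the extension to larger classes of analytic functions is left open.

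Those exponents are inherited from the logarithmic stability estimate of \cite{ADR} and the H\"older estimate of \cite{HY}. Further logarithmic estimates are proved in \cite{Sincich} and, with exponent one in $L^2$ for $C^1$ coefficients on the disc, in \cite{FNW}. Exact power laws have been studied for the linear problem of analytic continuation, see \cite{GH}. We are not aware of an optimal exponent for analytic Robin coefficients in the literature.

Theorem \ref{thm:main} gives matching upper and lower bounds for both priors of \cite{RSGK}, and for a third family of priors which covers all analytic coefficients. For the squared exponential prior no power of $N$ is lost, although the Cauchy problem is severely ill-posed. The loss is a factor $\exp(c\sqrt{\log N})$, and we find $c$. For general analytic coefficients a power is lost, and we find it too.

The main new tool is a maximum principle which couples the difference of two coefficients to the difference of their potentials across the hidden arc (Lemma \ref{lem:dich}). It yields both the upper and the lower bounds. It uses Lewy's reflection \cite{Lewy}. The idea of describing exponential asymptotics by an equilibrium problem for a logarithmic plus a Green kernel comes from rational approximation, in the work of Gonchar, Rakhmanov and Nikishin, see \cite{NS}. The statistical part follows \cite{MNP,Nickl,RSGK}.

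Section \ref{sec:robin} states the estimates for the inverse problem, and Section \ref{sec:bayes} the statistical results. The proofs are in Appendices \ref{app:forward}--\ref{app:cons}. Constants $c,C>0$ may change from line to line and depend only on the model and on the a priori bounds. We write $z=x+iy$, and $\|\cdot\|_\infty$ is the supremum norm on $[0,1]$.

\section{The inverse Robin problem}\label{sec:robin}
\subsection{Scalar Laplace equation}
The model is
\begin{equation}\label{eq:laplace}
\begin{aligned}
\Delta u&=0&&\text{in }\cO,&\qquad \partial_\nu u&=h&&\text{on }\Gamma,\\
u&=0&&\text{on }\Gamma_0,&\partial_\nu u+\beta u&=0&&\text{on }\Gamma_\beta.
\end{aligned}
\end{equation}

\begin{assumption}[Domain]
The boundary of the bounded Jordan domain $\cO\subset\C$ consists of four nondegenerate $C^{1,1}$ arcs, in counterclockwise order $\Gamma_\beta=(0,1)$, $\Gamma_0^1$, $\Gamma$, $\Gamma_0^2$. They meet at interior angles in $[\pi/2,\pi]$. We put $\Gamma_0=\Gamma_0^1\cup\Gamma_0^2$, and $\cO$ lies locally above $\Gamma_\beta$.
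\end{assumption}

\begin{assumption}
The current $h\in L^2(\Gamma)$ is not zero, and $\beta=\beta(\theta)=m_\beta+e^\theta$ with $m_\beta\ge0$ and $\theta\in\Theta:=C([0,1])$.
\end{assumption}

Both assumptions are in force throughout. They cover the smooth domains and the rectangle of \cite{RSGK}. For the weak solution $u$ of \eqref{eq:laplace} put
\[
\cG(\theta)=u|_\Gamma,\qquad d_\cG(\theta_1,\theta_2)=\|\cG(\theta_1)-\cG(\theta_2)\|_{L^2(\Gamma)}.
\]

\begin{lemma}\label{lem:forward}
On bounded subsets of $\Theta$, the map $\cG:\Theta\to C(\overline\Gamma)$ is bounded and Lipschitz, and $\cG(\theta+f)=\cG(\theta)+L_\theta f+O(\|f\|_\infty^2)$ with $L_\theta$ linear.
\end{lemma}

Fix $\alpha>1/2$, $r>0$ and $\varrho>1$. Let $(\phi_k)_{k\in\mathbb Z}$ be the real trigonometric orthonormal basis on $\R/2\pi\mathbb Z$, let $T_k$ be the Chebyshev polynomials, and set
\[
e_{k,1}=(1+k^2)^{-\alpha/2}\phi_k,\qquad e_{k,2}=e^{-rk^2/2}\phi_k,\qquad e_{k,3}=\varrho^{-k}T_k(2x-1)\quad(k\ge0).
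\]
The space $\cH_j$ consists of the restrictions to $[0,1]$ of the sums $\sum_kc_ke_{k,j}$ with real $c\in\ell^2$, and carries the quotient norm. Our regularization sets are
\[
\cR_j(M)=\{\theta:\|\theta\|_{\cH_j}\le M\},\qquad j=1,2,3.
\]
The spaces $\cH_1=H^\alpha(\Gamma_\beta)$ and $\cH_2=\mathcal A_r(\Gamma_\beta)$ are those of \cite{RSGK}. Every real analytic function on $[0,1]$ lies in $\cH_3$ for some $\varrho>1$. For $j=2,3$, the set $\cR_j(M)$ is a locally bounded family of holomorphic functions on
\[
\Omega_2=\C/2\pi\mathbb Z,\qquad \Omega_3=\{z:|z|+|z-1|<(\varrho+\varrho^{-1})/2\}.
\]
Parseval's identity on confocal ellipses gives $\|f\|_{\cH_3}\le2\sup_{\Omega_3}|f|$.

\subsection{An equilibrium problem}
Let $\xi$ map $\cO$ conformally onto the upper half of the unit disc, taking $\Gamma$ to the semicircle. For $x\in[0,1]$ put
\[
G_0(z,x)=\log\Big|\frac{1-\xi(x)\xi(z)}{\xi(z)-\xi(x)}\Big|,\qquad G_2(z,x)=-\log\Big|\sin\frac{z-x}2\Big|.
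\]
The kernel $G_0$ does not depend on the choice of $\xi$. Let $G_3$ be the Green function of $\Omega_3$, with singularity $-\log|z-x|$. For $j=2,3$ define
\begin{equation}\label{eq:energy}
I_j=\min_\mu\iint(G_0+G_j)(x,x')\,d\mu(x)\,d\mu(x'),
\end{equation}
where $\mu$ ranges over probability measures on $[0,1]$. With the minimizer $\mu_j$ put
\[
Q_j=\int G_0(\cdot,x)\,d\mu_j(x)\ \text{ on }\overline\cO,\qquad P_j=I_j-\int G_j(\cdot,x)\,d\mu_j(x)\ \text{ on }\Omega_j.
\]

\begin{lemma}\label{lem:eq}
The minimizer exists, is unique and has no atoms. The functions $P_j,Q_j$ are continuous, $0<P_j\le Q_j$ on $[0,1]$, and $P_j=Q_j$ on $\supp\mu_j$.
\end{lemma}

From now on $J\subset[0,1]$ is a closed interval of positive length, possibly $[0,1]$. The constants in our rates are
\[
\gamma_J=2\max_JP_2\in(0,\infty),\qquad \sigma_J=1-I_3^{-1}\max_JP_3\in(0,1).
\]
They do not depend on $h$, $m_\beta$ or $M$. For example, let $\cO$ be the upper half of the ellipse with parameter $\varrho_0$ in place of $\varrho$, and let $\Gamma$ be its curved side. Then $\mu_3$ is the arcsine law and $\sigma_J=\log\varrho/\log(\varrho\varrho_0)$.

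\subsection{Conditional stability}
For $0<\delta<1$ let
\[
n_2(\delta)=\sqrt{8|\log\delta|/r},\qquad n_3(\delta)=|\log\delta|/I_3.
\]

\begin{lemma}[Conditional stability]\label{lem:stab}
Let $M,\epsilon>0$. For all sufficiently small $\delta$, all $\theta_1,\theta_2\in\cR_j(M)$ with $d_\cG(\theta_1,\theta_2)\le\delta$ satisfy
\begin{enumerate}[label=(\roman*)]
\item $\|\theta_1-\theta_2\|_\infty\le C|\log\delta|^{-(\alpha-1/2)}$ if $j=1$;
\item $|\theta_1-\theta_2|\le\delta\exp\big(n_j(\delta)(P_j+\epsilon)\big)$ on $[0,1]$ if $j=2,3$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Optimality]\label{lem:instab}
Let $M,\epsilon>0$. For all sufficiently small $\delta$ there are $\theta_1,\theta_2\in\cR_j(M)$ with $d_\cG(\theta_1,\theta_2)\le\delta$ and
\begin{enumerate}[label=(\roman*)]
\item $\|\theta_1-\theta_2\|_{L^\infty(J)}\ge c|\log\delta|^{-(\alpha-1/2)}$ if $j=1$;
\item $\|\theta_1-\theta_2\|_{L^1(J)}\ge\delta\exp\big(n_j(\delta)(\max_JP_j-\epsilon)\big)$ if $j=2,3$.
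\end{enumerate}
\end{lemma}

\section{The Bayesian approach}\label{sec:bayes}
We observe $D_N=(Y_i,X_i)_{i=1}^N$, where
\[
Y_i=\cG(\theta)(X_i)+\varepsilon_i.
\]
The $X_i$ are uniform on $\Gamma$, the $\varepsilon_i$ are standard normal, and all these variables are independent. The law of $D_N$ is $\PP^N_\theta$. A prior $\Pi$ on $\Theta$ has the posterior
\[
d\Pi(\theta|D_N)\propto e^{\ell_N(\theta)}d\Pi(\theta),\qquad \ell_N(\theta)=-\frac12\sum_{i=1}^N|Y_i-\cG(\theta)(X_i)|^2.
\]

\subsection{Choice of prior}
For independent standard normal $Z_k$, let $\Pi_j$ be the law on $\Theta$ of $\kappa_{N,j}\tilde\theta_j$, where
\[
\tilde\theta_j=\sum_kZ_ke_{k,j},\qquad\kappa_{N,1}=N^{-1/(4\alpha+2)},\qquad\kappa_{N,2}=\kappa_{N,3}=1/\log N.
\]
The reproducing kernel Hilbert space of $\tilde\theta_j$ is $\cH_j$. The priors $\Pi_1$ and $\Pi_2$ are exactly the Mat\'ern and squared exponential priors of \cite{RSGK}. We write $\E_j[\,\cdot\,|D_N]$ for posterior expectations. By Fernique's theorem, those of $\theta$ and $\beta(\theta)$ exist as Bochner integrals in $\Theta$.

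\subsection{Convergence of the posterior mean}
\begin{theorem}\label{thm:main}
Let $M,\epsilon>0$. There is a constant $C_0$ such that, with
\begin{align*}
\eta^\pm_{N,1}&=C_0^{\pm1}(\log N)^{-(\alpha-1/2)},\\
\eta^\pm_{N,2}&=N^{-1/2}\exp\big((\gamma_J\pm\epsilon)\sqrt{(\log N)/r}\,\big),\\
\eta^\pm_{N,3}&=N^{-\sigma_J/2\pm\epsilon},
\end{align*}
the following holds for $j=1,2,3$.
\begin{enumerate}[label=(\roman*)]
\item With $\PP^N_{\theta_0}$-probability tending to one, uniformly in $\theta_0\in\cR_j(M)$,
\[
\|\E_j[\theta|D_N]-\theta_0\|_{L^\infty(J)}+\|\E_j[\beta(\theta)|D_N]-\beta(\theta_0)\|_{L^\infty(J)}\le\eta^+_{N,j}.
\]
\item With the infimum taken over all estimators,
\[
\liminf_{N\to\infty}\ \inf_{\hat\theta}\ \sup_{\theta_0\in\cR_j(M)}\PP^N_{\theta_0}\big(\|\hat\theta-\theta_0\|_{L^\infty(J)}\ge\eta^-_{N,j}\big)\ge\frac12.
\]
For $j=2,3$ this also holds with $L^1(J)$ in place of $L^\infty(J)$.
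\end{enumerate}
\end{theorem}

Thus the analytic rates are the same in every $L^p(J)$, including the interior $L^2$ norm of \cite{RSGK}. Part (i) also gives the rate for the posterior mean of $\beta$ that is discussed in \cite[Remark 1]{RSGK}. For the squared exponential prior, the gap hidden in $\epsilon$ is at most one logarithm.

\begin{proposition}\label{prop:log}
Let $R_N=\inf_{\hat\theta}\sup_{\theta\in\cR_2(M)}\E^N_\theta\|\hat\theta-\theta\|_{L^\infty(J)}$. With probability tending to one, uniformly in $\theta_0\in\cR_2(M/2)$,
\[
\|\E_2[\theta|D_N]-\theta_0\|_{L^\infty(J)}\le CR_N\log N.
\]
\end{proposition}

Both results are proved in Appendix \ref{app:cons}.

\section{Conclusions}
Rescaled Gaussian priors are optimal for the planar inverse Robin problem. They attain the minimax rate up to a constant for Sobolev coefficients, the minimax exponent for analytic coefficients, and both the exponent and the leading correction in the squared exponential case. We have not determined the $o(1)$ terms in the analytic rates. Adaptation to unknown smoothness, three dimensions and the Stokes model are not treated.

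\appendix
\section{Forward regularity}\label{app:forward}
Let $\Phi$ map a rectangle $\{\zeta=t+is:0<t<\pi,\ 0<s<H\}$ conformally onto $\cO$, taking the bottom to $\Gamma_\beta$ and the top to $\Gamma$. By \cite[Theorems 3.5 and 3.9]{Pomm}, $\Phi'$ is continuous and nonzero up to the open sides. Near a corner $\zeta_0$ whose image has angle $\vartheta_0$, we have $|\Phi'|\asymp|\zeta-\zeta_0|^{2\vartheta_0/\pi-1}$. These exponents lie in $[0,1]$. Hence
\begin{equation}\label{eq:Phi}
c\sin t\le|\Phi'|\le C\quad\text{on the horizontal sides}.
\end{equation}
We identify functions on $\overline\cO$ with their pullbacks by $\Phi$, and write $\hat g_k$ for the sine coefficients of a function $g$ on $(0,\pi)$.

\begin{proof}[Proof of Lemma \ref{lem:forward}]
Let $\|\theta\|_\infty\le M$. By Lax--Milgram, \eqref{eq:laplace} has a unique solution, and $\|\nabla u\|_{L^2}\le C$. Its Neumann data in the rectangle are $b=-\beta\Phi'u$ at the bottom and $k_0=h|\Phi'|$ at the top. Both are bounded in $L^2$. Denote their sine coefficients by $b_k$ and $h_k$. Separation of variables gives
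\begin{equation}\label{eq:F}
u=\re F,\qquad F(\zeta)=\sum_{k\ge1}\frac{b_k\sin k(\zeta-iH)+h_k\sin k\zeta}{k\sinh kH}.
\end{equation}
By Cauchy--Schwarz, $F$ is continuous on the closed rectangle and $|F|\le C$.

For two parameters put $f=\theta_1-\theta_2$ and $w=u_1-u_2$. Then $w$ is harmonic, has homogeneous data on $\Gamma\cup\Gamma_0$, and satisfies
\begin{equation}\label{eq:diff}
\partial_\nu w+\beta_1w=-\omega f\ \text{ on }\Gamma_\beta,\qquad\omega=u_2\int_0^1e^{\theta_2+\lambda f}\,d\lambda.
\end{equation}
By the energy estimate, $g=-\Phi'(\beta_1w+\omega f)$ satisfies $\|g\|_{L^2(0,\pi)}\le C\|f\|_\infty$. Therefore $w=\re W$, where
\begin{equation}\label{eq:W}
W=F_1-F_2=\sum_{k\ge1}\frac{\hat g_k\sin k(\zeta-iH)}{k\sinh kH},\qquad|W|\le C\|f\|_\infty.
\end{equation}
This is the Lipschitz bound. It implies $\omega=e^{\theta_1}u_1+O(\|f\|_\infty)$. Inserting this in \eqref{eq:diff} gives the expansion at $\theta_1$.
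\end{proof}

We record three consequences. First, fix $k$ with $h_k\ne0$. Both $b_k$ and the $k$th sine coefficient of $u|_{s=0}$ are at most $C\|u\|_\infty$ in modulus, so \eqref{eq:F} gives
\begin{equation}\label{eq:ulow}
\|u\|_\infty\ge c.
\end{equation}
Second, the sine coefficients of $w|_{s=H}$ are $\hat g_k/(k\sinh kH)$. Since $|\sin kt|\le k\sin t$, \eqref{eq:Phi} gives
\begin{equation}\label{eq:modes}
|\hat g_k|\le Ck^2e^{kH}d_\cG(\theta_1,\theta_2).
\end{equation}
Third, the series and the bound in \eqref{eq:W} are valid on the cylinder
\[
\cZ=\{t+is:t\in\R/2\pi\mathbb Z,\ 0<s<2H\}.
\]
There $|W|$ is invariant under $t\mapsto-t$ and $s\mapsto2H-s$, and $W=w$ on the middle circle $s=H$. Interpolating between \eqref{eq:modes} and $|\hat g_k|\le C\|f\|_\infty$, we get for $0<\kappa<1$
\begin{equation}\label{eq:middle}
|W|\le C_\kappa\,d_\cG(\theta_1,\theta_2)^{1-\kappa}\|f\|_\infty^\kappa\qquad\text{if }|s-H|\le\kappa H/2.
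\end{equation}

\section{Conditional stability for Sobolev functions}\label{app:sob}
In the variable $t$ we extend $u,w,g$ oddly and $\Phi',\beta,f$ evenly, all with period $2\pi$. The first lemma is a doubling property. Division by a positive solution is used for this purpose in \cite{Sincich}, and quasiconformal factorization in \cite{AE}.

\begin{lemma}\label{lem:doubling}
Let $\|\theta\|_\infty\le M$ and $v=\Phi'u|_{s=0}$. There is $d=d(M)$ such that every interval $T\subset[0,\pi]$ of length $\ell$ contains an interval $[t_0-c\ell,t_0+c\ell]$ on which $|v|\ge c|v(t_0)|$, and
\[
|v(t_0)|\ge c\ell^d,\qquad|v(t)|\le C|v(t_0)|(1+|t-t_0|/\ell)^d\quad(t\in\R).
\]
\end{lemma}
\begin{proof}
Let $u_+$ be the periodic harmonic function on $0<s<H$ with $u_+=1$ at the top and $\partial_su_+=\beta\Phi'u_+$ at the bottom. With $b_*=\sup\beta\Phi'$, comparison gives $(1+b_*s)/(1+b_*H)\le u_+\le1$. The even reflection of $u/u_+$ solves $\operatorname{div}(u_+^2\nabla(u/u_+))=0$ on $|s|<H$.

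Adding $i$ times the odd stream function gives a $K$-quasiregular map, with $K\le C$, which commutes with conjugation. By Stoilow factorization \cite[Chapter 5]{AIM} it equals $A\circ\Lambda$. Here $A$ is holomorphic, $\Lambda$ is a $K$-quasiconformal homeomorphism of $\C$ fixing $0$ and $1$, and both commute with conjugation. By quasisymmetry \cite[Chapter 3]{AIM},
\begin{equation}\label{eq:qs}
\frac{|\Lambda(\zeta_1)-\Lambda(\zeta)|}{|\Lambda(\zeta_2)-\Lambda(\zeta)|}\le C\max(\lambda^K,\lambda^{1/K}),\qquad\lambda=\frac{|\zeta_1-\zeta|}{|\zeta_2-\zeta|}.
\end{equation}
So $A$ is defined on a $c$-neighbourhood of the segment $\Lambda([0,\pi])\subset[0,C]$. It has bounded real part and is real on the segment, hence it is bounded on a smaller fixed neighbourhood. By \eqref{eq:ulow}, $\max|A|\ge c$ on the segment. Jensen's formula bounds the number of nearby zeros $z_i$. Dividing them out and applying Harnack's inequality gives
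\[
|u(t)|\asymp\prod_{i=1}^m|\Lambda(t)-z_i|\quad(0\le t\le\pi),\qquad m\le C.
\]

Split $T$ into $m+1$ equal intervals. For one of them, the interior of its image under $\Lambda$ contains no $\re z_i$. Let $T'$ be its middle third. By \eqref{eq:qs},
\[
|u(t)|\le C|u(t')|(1+|t-t'|/\ell)^{Km}\qquad(t'\in T',\ t\in[0,\pi]).
\]
The same bound, with exponent $2$, holds for $\Phi'$, because $T'$ is at distance at least $c\ell$ from $0$ and $\pi$. Take for $t_0$ the centre of $T'$. Choosing $t=t_0$ gives the lower bound on $T'$. Choosing for $t$ maximum points of $|u|$ and of $\Phi'$ gives $|v(t_0)|\ge c\ell^d$. The upper bound extends to $\R$ by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab} (i)]
Put $\eta=\|f\|_\infty>0$ and $\alpha'=\alpha-1/2$, and fix $0<\kappa<\min(1,\alpha')$. The embedding $H^\alpha\subset B^{\alpha'}_{\infty\infty}$ and interpolation give $\|f\|_{C^\kappa}\le C\eta^{1-\kappa/\alpha'}$. Since $\Phi'\le C$, we have $|f|\ge\eta/2$ on a $t$-interval of length $\ell=c\eta^{1/\alpha'}\le1$. Apply Lemma \ref{lem:doubling} to this interval and to $u_2$. Put
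\[
v_0=|v(t_0)|,\qquad\varpi(t)=(1+|t-t_0|/\ell)^d,\qquad K=A/\ell,
\]
where $A\ge1$ is a large constant.

At the bottom, $w$ is obtained from $g$ by the Fourier multiplier $\coth(kH)/k$. Let $\chi\in C_c^\infty(-2,2)$ be even and equal to one on $[-1,1]$, and set $m_K(k)=(1-\chi(k/K))\coth(kH)/k$. The function $Km_K(K\,\cdot)$ and each of its derivatives are bounded in $L^2(\R)$, uniformly in $K\ge1$. By Plancherel and Cauchy--Schwarz, the kernel $\check m_K$ therefore satisfies
\[
\int|\check m_K(t)|(1+K|t|)^d\,dt\le C/K.
\]
By \eqref{eq:modes}, $|w-\check m_K*g|\le Ce^{CK}\delta$. Moreover $|g|\le C|w|+Cv_0\eta\varpi$ and $\varpi(t-t')\le\varpi(t)(1+K|t'|)^d$. Hence
\[
\sup_\R\frac{|w|}{\varpi}\le\frac CK\Big(\sup_\R\frac{|w|}\varpi+v_0\eta\Big)+Ce^{CK}\delta.
\]
For large $A$ the supremum on the right is absorbed.

Let $\psi\ge0$ be a Schwartz function with integral one and Fourier transform supported in $[-1,1]$, and put $\psi_K=K\psi(K\,\cdot)$. By \eqref{eq:modes}, $|\psi_K*g|\le Ce^{CK}\delta$. The bound on $w$ then gives
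\[
|\psi_K*(\Phi'\omega f)(t_0)|\le Cv_0\eta/K+Ce^{CK}\delta.
\]
On $|t-t_0|\le c\ell$ the function $\Phi'\omega f$ has one sign and modulus at least $cv_0\eta$. So the left side is at least
\[
v_0\eta\Big(c\int_{|t|\le cA}\psi\,dt-C\int_{|t|>cA}\psi(t)(1+|t|)^d\,dt\Big).
\]
For $A$ large we conclude that $\ell^d\eta\le Ce^{C/\ell}\delta$. Thus $\delta\ge\exp(-C\eta^{-1/\alpha'})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:instab} (i)]
Take $\theta_2=0$. The function $u_2$ is smooth up to $\Gamma_\beta$. It vanishes on no interval of $\Gamma_\beta$, since otherwise its Cauchy data would vanish there and $h$ would be zero. Choose $x_0$ interior to $J$ with $u_2(x_0)\neq0$. Let $\chi$ be a cutoff which equals one near $x_0$ and is supported in a small disc, on whose closed upper half $u_2\ne0$. For small fixed $\kappa>0$ and large $K$ put
\[
w_0=\kappa K^{-\alpha-1/2}\chi\,\im\Psi(K(z-x_0)),\qquad\Psi(\zeta)=\frac{e^{i\zeta-\zeta^2/K}}{\zeta+i}.
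\]
For $0\le y\le1/2$ we have $(|\Psi|+|\Psi'|)(K(z-x_0))\le Ce^{-K|z-x_0|^2}$ on $\supp\chi$. Hence $|\Delta w_0|\le Ce^{-cK}$ in $\cO$. On $\R$, each derivative of $\Psi$ is $O((1+|\zeta|)^{-1})$ uniformly in $K$. So the traces of $w_0$ and $\partial_yw_0$ have $H^\alpha(\Gamma_\beta)$ norms at most $C\kappa$. Define $\theta_1$ by
\[
e^{\theta_1}-1=\frac{\partial_yw_0-\beta_2w_0}{u_2+w_0}\quad\text{on }\Gamma_\beta\cap\supp\chi,
\]
and $\theta_1=0$ elsewhere. As $H^\alpha$ is a Banach algebra, $\theta_1\in\cR_1(M)$ for small $\kappa$. As $\Psi'(0)=2$, we have $|\theta_1(x_0)|\ge cK^{1/2-\alpha}$. The function $u_2+w_0$ satisfies the boundary conditions in \eqref{eq:laplace} for $\beta(\theta_1)$. The energy estimate gives $d_\cG(\theta_1,\theta_2)\le Ce^{-cK}$, and we take $K=C|\log\delta|$.
\end{proof}

\section{Conditional stability for analytic functions}\label{app:an}
Fix $j\in\{2,3\}$, drop it from $P,Q,I,\mu,\Omega$, and put $S=\supp\mu$.

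\begin{proof}[Proof of Lemma \ref{lem:eq}]
By reflection, $|(\xi\circ\Phi)'(t)|\asymp\sin t$. With \eqref{eq:Phi} this gives $|\xi(x)-\xi(x')|\ge c|x-x'|^2$. Hence
\[
(G_0+G_j)(x,x')\asymp1+\log(1/|x-x'|)\quad\text{on }[0,1]^2.
\]
A minimizer exists by lower semicontinuity, and it has no atoms since $I<\infty$. It is unique because Green and logarithmic energies are strictly positive on nonzero signed measures of mass zero \cite{ST}.

Let $U=\int(G_0+G_j)(\cdot,x')\,d\mu(x')$. First variations give $U\ge I$ Lebesgue-a.e.\ and $U=I$ $\mu$-a.e. By lower semicontinuity, $U\le I$ on $S$. The means of the kernel over $[x-\kappa,x+\kappa]\cap[0,1]$ in its first variable are at most $C(G_0+G_j)(x,x')$. So, wherever $U(x)<\infty$, dominated convergence shows that $U(x)$ is the limit of the means of $U$. Thus $U\ge I$ on $[0,1]$, with equality on $S$.

The potentials $Q$ and $I-P$ are lower semicontinuous and have constant sum on $S$, so their restrictions to $S$ are continuous. By the continuity principle \cite[Theorem 3.1.3]{Ransford} they are continuous everywhere. Also $Q-P=U-I$. Finally, $P=Q>0$ on $S$, $P$ is harmonic off $S$, and $P$ tends to $+\infty$ or to $I$ at the boundary of $\Omega$. Hence $P>0$.
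\end{proof}

We call a function \emph{even} if it is invariant under $z\mapsto\bar z$. Near $(0,1)$ we extend $Q$ evenly. There
\[
\Delta P=2\pi\mu,\qquad\Delta Q=-2\pi\mu.
\]
We also extend $Q$ to $\cZ$ by the symmetries of $|W|$. By reflection, $\xi\circ\Phi$ maps $\cZ^-=\cZ\cap\{s<H\}$ conformally onto the unit disc minus $\xi([0,1])$, and $Q$ becomes the Green potential of a unit mass. So on $\cZ$ the measure $\Delta Q$ is carried by the middle circle, where $Q=0$. It has a smooth positive density, symmetric in $t$, and total mass $4\pi$.

For $n>0$ put
\[
\|f\|_{(n)}=\max_{[0,1]}|f|e^{-nP}.
\]
If $j=2$, let $V_n$ be the real trigonometric polynomials of degree at most $n/2$. If $j=3$, let $V_n$ be the real polynomials of degree at most $n$, multiplied by $e^{nA}$. Here $A$ is holomorphic on $\Omega$, real on the real axis, and $\re A=P-\int\log|\cdot-x|\,d\mu(x)$. In both cases $\dim V_n=n+1$ for even integers $n$, and
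\begin{equation}\label{eq:BW}
|f|\le\|f\|_{(n)}e^{nP}\quad\text{on }\Omega,\qquad f\in V_n.
\end{equation}
Indeed, $\log|f|-nP$ is subharmonic and bounded above on $\Omega_2\setminus[0,1]$ if $j=2$, because $P_2=|y|/2+O(1)$. If $j=3$ it extends to such a function on $\C\setminus[0,1]$. The maximum principle gives \eqref{eq:BW}.

We use the following facts on subharmonic functions \cite[Theorem 4.1.9]{Horm}. On a connected open set, a sequence $v_n$ that is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $v$. In the latter case \emph{Hartogs' inequality}
\[
\limsup\max_K(v_n-\psi)\le\max_K(v-\psi)
\]
holds for compact $K$ and continuous $\psi$. Also, $v(z)$ is the limit of the means of $v$ over shrinking upper half-discs centred at $z$. This follows from upper semicontinuity and the sub-mean inequality.

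\subsection{A coupled maximum principle}
Consider a sequence of reals $n\to\infty$ and pairs $\theta_1\neq\theta_2$ in $\cR_j(M)$ depending on $n$. With $f,W$ as in Appendix \ref{app:forward} and $\tau=\|f\|_{(n)}$, put
\[
p_n=\frac1n\log\frac{|f|}\tau\ \text{ on }\Omega,\qquad q_n=\frac1n\log\frac{|W|}\tau\ \text{ on }\cZ.
\]

\begin{lemma}\label{lem:dich}
Suppose that, locally uniformly on $\Omega$,
\begin{equation}\label{eq:growth}
p_n\le P+C+o(1)\ \text{ if }j=2,\qquad p_n\le I+o(1)\ \text{ if }j=3.
\end{equation}
Then, along a subsequence, $p_n$ and $q_n$ converge in $L^1_{\rm loc}$ to subharmonic functions $p$ and $q$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $p=P+a$ and $q=Q+a$ for a constant $a\ge0$.
\item $q-Q$ is not constant, and it attains a positive maximum over $\cZ$ on the middle circle.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely. Since $\max_{[0,1]}(p_n-P)=0$, a limit $p\not\equiv-\infty$ exists. It is even, and $\max_{[0,1]}(p-P)\ge0$ by Hartogs' inequality. The function $p-P$ is subharmonic off $[0,1]$, so \eqref{eq:growth} gives
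\begin{equation}\label{eq:psup}
\sup_\Omega(p-P)=\max_{[0,1]}(p-P)\ge0.
\end{equation}
By \eqref{eq:W}, $q_n\le C$. Let $q$ be a limit; Step 1 will exclude $q\equiv-\infty$. We regard $q$ also as a function on $\overline\cO\setminus[0,1]$, and extend it to $[0,1]$ by taking upper limits.

\emph{Step 1: reflection.} Let $x_0\in(0,1)$, and let $B$ be a small disc centred at $x_0$, with upper half $B^+\subset\cO$. We use the coordinate $z$ and write $A^*(z)=\overline{A(\bar z)}$.

The functions $F_i$ in \eqref{eq:F} are smooth up to the diameter, by elliptic regularity. The Robin condition says that $F_i'+i\beta_iF_i$ is real there. So the bounded function $F_i+i\int_{x_0}^z\beta_iF_i$ has constant imaginary part on the diameter, and extends to $B$ by Schwarz reflection. Solving this Volterra equation extends $F_i$ holomorphically to $B$, with $|F_i|\le C$.

On the diameter $u_2=(F_2+F_2^*)/2$. Hence the functions $\omega$ in \eqref{eq:diff} form a bounded holomorphic family on $B$. No limit of this family vanishes identically. Indeed, $\cR_j(M)$ is compact in $\Theta$, $u$ depends continuously on $\theta$, and no solution of \eqref{eq:laplace} vanishes on an interval of $\Gamma_\beta$. Consequently $n^{-1}\log|\omega|\to0$ in $L^1_{\rm loc}(B)$. Put
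\[
E=(W'+i\beta_1W)/\tau,\qquad\phi=\omega f/\tau.
\]
Then $n^{-1}\log|\phi|\to p$. By \eqref{eq:diff}, $\im E=-\phi$ on the diameter, so
\begin{equation}\label{eq:jump}
E-E^*=-2i\phi\quad\text{on }B.
\end{equation}
Cauchy's estimate on $B^+$ and \eqref{eq:jump} give $|E|\le e^{Cn}/|y|$ locally in $B$. By the sub-mean inequality, $n^{-1}\log|E|$ is locally bounded above. Let $\mathsf e$ be a limit. From \eqref{eq:jump} and Cauchy's estimate,
\begin{equation}\label{eq:e}
p(z)\le\max\{\mathsf e(z),\mathsf e(\bar z)\},\qquad \mathsf e(\bar z)\le\max\{\mathsf e(z),p(z)\},\qquad \mathsf e\le q\ \text{ on }B^+.
\end{equation}
Thus $\mathsf e,q\not\equiv-\infty$. Using half-disc means, we get $p\le\mathsf e\le q$ on the diameter.

\emph{Step 2: the function $p(z)+\mathsf e(x+i|y|)$ is subharmonic on $B$.} On the diameter $\im(E\phi)=-\phi^2\le0$. For $\kappa>0$, the function $\Psi=E\phi-i\kappa$ therefore has a smooth argument in $(-\pi,0)$ there. Let $\chi\in C_c^\infty(B)$ be even and nonnegative. Green's formula and the Cauchy--Riemann equations give
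\[
\int_{B^+}\log|\Psi|\,\Delta\chi\ge\int_\R\chi\,\partial_y\log|\Psi|\,dx=\int_\R\partial_x\chi\,\arg\Psi\,dx\ge-\pi\int_\R|\partial_x\chi|\,dx.
\]
Let $\kappa\to0$, divide by $n$, and let $n\to\infty$. This shows that the function in question has nonnegative distributional Laplacian. It equals the limit of its disc means at every point, so it is subharmonic.

\emph{Step 3: a local principle.} Let $\varphi$ be continuous, even and superharmonic on $B$, and put $\tilde P=P+\varphi$, $\tilde Q=Q+\varphi$. Suppose that $p\le\tilde P$ and $q\le\tilde Q$ near $x_0$, with equality at $x_0$ in at least one of them. We claim that one of the two inequalities is an equality on an upper half-disc centred at $x_0$, and that both are if $x_0\in S$.

Assume first that $p(x_0)=\tilde P(x_0)$. If $x_0\notin S$, then $p-\tilde P$ is subharmonic near $x_0$, so it vanishes there. If $x_0\in S$, then $\mathsf e(x_0)\ge p(x_0)=\tilde Q(x_0)$. Since $P+Q$ is harmonic, Step 2 shows that
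\[
\big(p-\tilde P\big)+\big(\mathsf e(x+i|y|)-\tilde Q\big)
\]
is subharmonic. Both terms are nonpositive and vanish at $x_0$, so both vanish near $x_0$. As $\mathsf e\le q\le\tilde Q$, the claim follows.

Assume next that $p(x_0)<\tilde P(x_0)$. Then $c_0:=q(x_0)=\tilde Q(x_0)>p(x_0)$. There are two cases.
\begin{itemize}[leftmargin=2em]
\item Suppose $\mathsf e(x_0)=c_0$. Choose $c_1$ with $p<c_1<\tilde Q$ near $x_0$. By \eqref{eq:e}, the subharmonic function $\max(\mathsf e,c_1)$ is even there. It lies below the superharmonic function $\tilde Q$ and touches it at $x_0$. So the two coincide near $x_0$.
\item Suppose $\mathsf e(x_0)<c_0$. Then $\mathsf e\le c_1<c_0$ on a small closed disc $B_1$ about $x_0$. For $z_1\in B_1^+$, integrating $W'+i\beta_1W=\tau E$ gives
\[
\max_{B_1}|W|\le C|W(z_1)|+C\tau\max_{B_1}|E|.
\]
By Hartogs' inequality, $c_0\le\max(q(z_1),c_1)$. Hence $c_0\le q\le\tilde Q$ on $B_1^+$. The even superharmonic function $\tilde Q$ thus has a local minimum at $x_0$, and so equals $c_0$ near $x_0$.
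\end{itemize}
In both cases $q=\tilde Q$ on an upper half-disc, and $\tilde Q$ is harmonic near $x_0$. The latter forces $x_0\notin S$. This proves the claim.

\emph{Step 4: the global maximum.} Let
\[
a=\max\Big\{\sup_\Omega(p-P),\ \max_{\overline\cO}(q-Q)\Big\}\ge0.
\]
The function $q-Q$ is subharmonic on $\cZ^-$. If neither $p-P$ nor $q-Q$ attains $a$ on $[0,1]$, then \eqref{eq:psup} and the maximum principle give (b).

Suppose one of them attains $a$ on $(0,1)$. By Step 3 with $\varphi=a$ and the strong maximum principle, either $p-P\equiv a$ on $\Omega\setminus[0,1]$, or $q-Q\equiv a$ on $\cZ^-$. So $a$ is attained at a point of $S\cap(0,1)$, a set which is nonempty because $\mu$ has no atoms. Step 3 at this point shows that both identities hold. This is (a).

\emph{Step 5: the endpoints.} It remains to exclude that $a$ is attained at an endpoint, say $0$, but nowhere on $(0,1)$. In that case both functions are less than $a$ on $0<|z|\le\rho_0$, for small $\rho_0$, by the strong maximum principle. With $z=\rho e^{i\vartheta}$ put
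\[
\varphi_0=\sqrt{\log(1/\rho)}+\rho\vartheta^2.
\]
On $\Omega$ we take $|\vartheta|\le\pi$. On $\overline\cO$ we take the continuous branch of $\vartheta$ that vanishes on $\Gamma_\beta$. For small $\rho_0$,
\[
\Delta\varphi_0=-\tfrac14\rho^{-2}(\log(1/\rho))^{-3/2}+(\vartheta^2+2)/\rho<0.
\]
Near the negative axis in $\Omega$, $\varphi_0$ is a minimum of two such branches, so it is superharmonic there too. Near $0$, the arc $\Gamma_0$ is a graph $\vartheta=\vartheta(\rho)$ with bounded derivative. Therefore $\partial_\nu\varphi_0\to2\vartheta(0)>0$ along it, and the reflection of $\varphi_0$ across $\Gamma_0$ in $\cZ^-$ is superharmonic.

By upper semicontinuity, both $p-P$ and $q-Q$ are at most $a-2\kappa$ on $|z|=\rho_0$, for some $\kappa>0$. One of them exceeds $a-\kappa$ at a point $z_1$ with $0<|z_1|<\rho_0$. Choose $\lambda>0$ with $\lambda\varphi_0(z_1)<\kappa$. Since $\varphi_0\to\infty$ at $0$, the joint maximum $a'$ of $p-P-\lambda\varphi_0$ and $q-Q-\lambda\varphi_0$ on $0<|z|\le\rho_0$ is attained at a point with $0<|z|<\rho_0$.

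If this point lies in $(0,1)$, apply Step 3 with $\varphi=a'+\lambda\varphi_0$. Otherwise apply the strong maximum principle. Either way, $a'+\lambda\varphi_0$ coincides with a subharmonic function on an open set. This contradicts $\Delta\varphi_0<0$.
\end{proof}

\subsection{Upper and lower bounds}
\begin{proof}[Proof of Lemma \ref{lem:stab} (ii)]
If the statement fails, there are $\delta\to0$ and pairs in $\cR_j(M)$ with $d_\cG\le\delta$ and $\tau=\|f\|_{(n)}>\delta e^{\epsilon n}$, where $n=n_j(\delta)$. We check \eqref{eq:growth}.

If $j=3$, it holds because $f$ is locally bounded and $\tau>e^{-nI}$. If $j=2$, let $f_0\in V_n$ be the part of the Fourier series of $f$ with $|k|\le n/2$. For bounded $y$ and large $n$, Cauchy--Schwarz gives
\[
|f-f_0|\le C\Big(\sum_{k>n/2}e^{-rk^2+2k|y|}\Big)^{1/2}\le Ce^{-rn^2/8+n|y|/2}=C\delta e^{n|y|/2}.
\]
In particular $\|f_0\|_{(n)}\le C\tau$, and \eqref{eq:growth} follows from \eqref{eq:BW}.

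In both cases of Lemma \ref{lem:dich}, $q\ge0$ at some point of the middle circle. On the other hand, \eqref{eq:middle} gives
\[
q\le-(1-\kappa)\epsilon+\kappa\max_{[0,1]}P
\]
near this circle. For small $\kappa$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:instab} (ii)]
Fix a small $\kappa>0$. Let $n$ be the largest even integer not exceeding $(1-\kappa)n_j(\delta)$, and put
\[
\tau=\delta e^{-\kappa n},\qquad\Sigma=\{f\in V_n:\|f\|_{(n)}=\tau\}.
\]
By \eqref{eq:BW}, every $f\in\Sigma$ satisfies $\|f\|_{\cH_2}\le C\tau e^{rn^2/8+Cn}$ if $j=2$, and $\|f\|_{\cH_3}\le2\tau e^{nI}$ if $j=3$. Both bounds tend to zero with $\delta$. So $\pm f/2\in\cR_j(M)$ for small $\delta$.

Since $\Delta Q$ has mass $4\pi$, we can choose distinct $t_1,\dots,t_n\in(0,\pi)$ such that the measure with mass $2\pi/n$ at each point $\pm t_i+iH$ converges weakly to $\Delta Q$. The map
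\[
\Sigma\to\R^n,\qquad f\mapsto\Big(\big(\cG(f/2)-\cG(-f/2)\big)(\Phi(t_i+iH))\Big)_{i=1}^n,
\]
is odd and continuous on an $n$-dimensional sphere. By the Borsuk--Ulam theorem it has a zero $f$. Take $\theta_1=f/2$ and $\theta_2=-f/2$.

By \eqref{eq:BW}, $p_n\le P$, so Lemma \ref{lem:dich} applies along any sequence $\delta\to0$. The function $W$ vanishes at all points $\pm t_i+iH$. Hence $\Delta q\ge\Delta Q$, and $q-Q$ is subharmonic on all of $\cZ$. This excludes (b). Since $p\le P$, we have $a=0$ in (a). Thus $p_n\to P$ and $q_n\to Q$ as $\delta\to0$.

Hartogs' inequality on the middle circle now gives
\[
d_\cG(\theta_1,\theta_2)\le\tau e^{o(n)}\le\delta.
\]
Suppose that $\|f\|_{L^1(J)}\le\tau e^{nb}$ along a sequence, for some real $b$. Then a primitive of $f$ is bounded by $\tau e^{nb}$ on $J$, and by $\tau e^{Cn}$ on a fixed complex neighbourhood of $J$. For each $b'>b$, the two-constants theorem and Cauchy's estimate give $p_n\le b'+o(1)$ on some neighbourhood of $J$. Hence $\max_JP\le b$. This proves
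\[
\|f\|_{L^1(J)}\ge\tau\exp\big(n(\max_JP-o(1))\big).
\]
Taking $\kappa$ small in terms of $\epsilon$ completes the proof.
\end{proof}

\section{Consistency and minimax bounds}\label{app:cons}
\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Put $\delta_N=(\sqrt N\kappa_{N,j})^{-1}$ and $s_N=N\delta_N^2$. Thus $\delta_N=N^{-\alpha/(2\alpha+1)}$ for $j=1$, and $\delta_N=N^{-1/2}\log N$ otherwise. With $\mathcal N$ denoting covering numbers, we first show that
\begin{equation}\label{eq:prior}
\log\mathcal N(\cR_j(1),\|\cdot\|_\infty,\delta_N)\le Cs_N,\qquad\Pi_j(\|\theta\|_\infty\le\delta_N)\ge e^{-Cs_N}.
\end{equation}
For $j=1$, the Sobolev ball has $\delta$-entropy at most $C\delta^{-1/\alpha}$ in supremum norm \cite[Section 4.3]{GN}. By \cite[Theorem 1.2]{LL} this implies $-\log\Pr(\|\tilde\theta_1\|_\infty\le\delta)\le C\delta^{-2/(2\alpha-1)}$, and \eqref{eq:prior} follows. For $j=2,3$ we have $\|e_{k,j}\|_\infty\le Ce^{-2c|k|}$. Truncation at $|k|\le C\log N$ gives the first bound in \eqref{eq:prior}. The second follows from $\prod_k\Pr(|Z_k|\le c'\delta_Ne^{c|k|})\ge e^{-C(\log N)^2}$, for a small constant $c'$.

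The Kullback--Leibler divergence for one observation is $d_\cG^2/(2|\Gamma|)$. On bounded subsets of $\Theta$, the second moment of the log-likelihood ratio is at most $Cd_\cG^2$, and the Hellinger distance is equivalent to $d_\cG$. This follows from Lemma \ref{lem:forward} and \cite[Proposition 1.3.1]{Nickl}.

The Cameron--Martin inequality \cite[Corollary 2.6.18]{GN} and \eqref{eq:prior} give
\[
\Pi_j(\|\theta-\theta_0\|_\infty\le\delta_N)\ge e^{-(C+M^2/2)s_N}.
\]
By \cite[Lemma 8.1]{GGV}, there are thus $C_1=C_1(M)$ and an event $A_N$ of probability at least $1-C/s_N$ on which
\[
\int e^{\ell_N(\theta)-\ell_N(\theta_0)}\,d\Pi_j(\theta)\ge e^{-C_1s_N}.
\]
Put $C_2=2C_1+2$ and
\[
\Theta_N=\cR_j(M')+\{\theta:\|\theta\|_\infty\le\delta_N\}.
\]
By the Gaussian isoperimetric inequality \cite[Theorem 2.6.12]{GN} and \eqref{eq:prior}, $\Pi_j(\Theta_N^c)\le e^{-C_2s_N}$ if $M'\ge M$ is large. The sets $\Theta_N$ are uniformly bounded and have entropy at most $Cs_N$ at radius $(M'+1)\delta_N$. So \cite[Theorem 7.1]{GGV} provides a constant $L$ and tests $\Psi_N$ such that $\E^N_{\theta_0}\Psi_N\to0$ uniformly in $\theta_0$, and
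\[
\E^N_\theta(1-\Psi_N)\le e^{-C_2s_N}\quad\text{for }\theta\in\Theta_N\setminus B_N,
\]
where $B_N=\{\theta\in\Theta_N:d_\cG(\theta,\theta_0)\le L\delta_N\}$.

Let $\mathcal E(\theta)=\|\theta-\theta_0\|_{L^\infty(J)}+\|\beta(\theta)-\beta(\theta_0)\|_{L^\infty(J)}$. By Fernique's theorem, $\int\mathcal E^2d\Pi_j\le C$. Fubini's theorem and Cauchy--Schwarz give
\[
\E^N_{\theta_0}\Big[1_{A_N}(1-\Psi_N)\int_{B_N^c}\mathcal E\,d\Pi_j(\cdot|D_N)\Big]\le e^{C_1s_N}\int_{B_N^c}\mathcal E(\theta)\,\E^N_\theta(1-\Psi_N)\,d\Pi_j\le Ce^{-s_N}.
\]
Since $e^{-s_N}=o(\delta_N)$, the posterior integral of $\mathcal E$ over $B_N^c$ is at most $\delta_N$ with probability tending to one.

Each $\theta\in B_N$ is within $\delta_N$ of some $\theta'\in\cR_j(M')$, and then $d_\cG(\theta',\theta_0)\le C\delta_N$ by Lemma \ref{lem:forward}. So, with probability tending to one uniformly in $\theta_0$,
\begin{multline}\label{eq:modulus}
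\E_j[\mathcal E|D_N]\le C\delta_N\\
+C\sup\big\{\|\theta'-\theta_0\|_{L^\infty(J)}:\theta'\in\cR_j(M'),\ d_\cG(\theta',\theta_0)\le C\delta_N\big\}.
\end{multline}
Apply Jensen's inequality, and Lemma \ref{lem:stab} with $\delta=C\delta_N$ and a smaller $\epsilon$. For $j=1$ we have $|\log\delta|\asymp\log N$. For $j=2,3$,
\[
n_2(\delta)\sim2\sqrt{(\log N)/r},\qquad n_3(\delta)\sim(\log N)/(2I_3),
\]
and the factor $C\log N$ is $e^{o(n_j(\delta))}$. This gives the rates $\eta^+_{N,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We use the two-point bound \cite[Theorem 2.2]{Tsy}. If $\PP^N_{\theta_1}$ and $\PP^N_{\theta_2}$ have Kullback--Leibler divergence $K$, then, in any norm and under one of the two laws, any estimator has error at least $\|\theta_1-\theta_2\|/2$ with probability at least
\begin{equation}\label{eq:two}
\max\big\{e^{-K}/4,\ (1-\sqrt{K/2})/2\big\}.
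\end{equation}
Take the pair from Lemma \ref{lem:instab} with $\delta=N^{-1/2}/\log N$ and a smaller $\epsilon$. Then $K\le N\delta^2/(2|\Gamma|)\to0$, and $\|\theta_1-\theta_2\|\ge2\eta^-_{N,j}$ in the stated norm for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Let $\theta'$ be as in \eqref{eq:modulus} and $f=\theta'-\theta_0$. For large $N$, Lemma \ref{lem:stab} gives $\|f\|_\infty\le N^{-1/3}$. By Lemma \ref{lem:forward}, $\|L_{\theta_0}f\|_{L^2(\Gamma)}\le C\delta_N$. The parameter $\theta_1=\theta_0+f/\log N$ lies in $\cR_2(M)$ for large $N$, and the same lemma gives $d_\cG(\theta_1,\theta_0)\le CN^{-1/2}$. By \eqref{eq:two},
\[
R_N\ge c\|f\|_{L^\infty(J)}/\log N.
\]
Also $R_N\ge\delta_N$ for large $N$, by Theorem \ref{thm:main} (ii). Inserting both bounds in \eqref{eq:modulus} proves the claim.
\end{proof}

\end{document}
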